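# An Exact Bayesian Framework to Follow up Continuous Gravitational Wave Candidates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candidates from all-sky searches for continuous gravitational waves are followed up in stages of increasing coherence time. Every stage analyzes the data that produced the candidate. In the current Bayesian scheme for the deepest surveys the posteriors are overconfident, and thresholds have to be set with simulations. We show that the hierarchy can be arranged so that each stage adds only information that no earlier stage has seen: the relative phases of the segments that it joins. In Gaussian noise the posteriors are then exactly calibrated at every stage, after any semi-coherent selection, and give the smallest possible search regions. The false-dismissal probability is bounded without injections, also for a finite set of templates. The gain in evidence bounds the false-alarm probability in any noise without phase coherence between segments, Gaussian or not, and attains the best exponent possible for such a test. All results are analytic.

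## I. INTRODUCTION

Continuous gravitational waves from spinning neutron stars have not yet been observed. A coherent search of the whole sky is unaffordable, so broad surveys start semi-coherently and pass their candidates through stages of growing coherence time [1,2]. The Einstein@Home search of Steltner *et al.* [3] followed up 3.5 million candidates. It tuned its vetoes on about 1600 simulated signals and held back half of the observing run for validation.

Stochastic samplers automate much of this work [4–7]. The scheme closest to ours is that of Martins *et al.* [8]. They use the exponential of the summed $\mathcal F$-statistic as a likelihood and hand each posterior to the next stage as its prior. In this way they carried about 350 000 candidates of [3] to full coherence. They also report that the posteriors are too narrow at the first stochastic stage and become worse afterwards. A direct jump to full coherence removes the bias, but they expect it to be impractical for longer runs. Their final decision rests on a comparison with simulated signals.

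Later work faces the same trade-off. Ferrer-Martinez and Keitel [9] obtain calibrated posteriors from a single coherent stage, at a higher cost than a multistage follow-up and with thresholds from simulated Gaussian noise. In real data, significance is estimated by repeating the analysis at shifted sky positions [5,10]. Pruned tree searches [11,12] optimize their thresholds for detection probability at a given cost. We know of no follow-up with proven calibration at the semi-coherent stages, or with a proven false-alarm bound for candidates selected from the same non-Gaussian data.

Our starting point is that a semi-coherent statistic does not change when the data of one segment are multiplied by a phase factor. The initial search therefore never looks at the relative phases of the segments, however many templates it uses. Those phases can be treated as new data. This leads to a follow-up with four properties:

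1. Its posteriors are exactly calibrated for any number of stages, and its search regions have minimal mean volume [Eqs. (10) and (14)].
2. Its vetoes have a guaranteed false-dismissal probability, for any search volume [Eqs. (13) and (20)].
3. Its false-alarm probability is bounded without a model for the noise distribution, even if the sampler fails [Eq. (17)].
4. No test with the same false-alarm guarantee has a better exponent [Eqs. (22) and (23)].

Several ingredients are known. The product of Bessel functions that we use is classical in radar [13]. Cutler [14] proposed common amplitudes with one free phase per segment, and phase marginalization is used for known pulsars [15,16]. In this literature a semi-coherent likelihood belongs to a signal model with relaxed coherence [17]. We use it as the exact likelihood of reduced data for the fully coherent signal, which is an instance of the Stein–Wijsman representation [18]. Koning [19] studied the ratio of a statistic to its group average as a general test of invariance. Related ideas are phase scrambling in pulsar timing [20] and coherence tests between detectors [21]. Double counting alone can be removed by posterior repartitioning [22], but that does not calibrate the semi-coherent $\mathcal F$-statistic.

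Section II gives the signal model, and Section III develops the framework. Section IV evaluates it analytically for the setup of [3,8]. Section V discusses its limits.

## II. SIGNAL MODEL AND $\mathcal F$-STATISTIC

The initial search divides the data into $N$ nonoverlapping segments. Let $x_\ell$ be the complex vector of whitened short-Fourier-transform bins of all detectors in segment $\ell$, and let $x=(x_1,\dots,x_N)$. In the usual narrow-band description [23],

$$x=h(\omega)+n,\qquad h(\omega)=\mathcal A_a\,h_a(\vartheta)+\mathcal A_b\,h_b(\vartheta).\tag{1}$$

Here $\vartheta$ holds the frequency, spindown and sky position. The complex amplitudes $\mathcal A_{a,b}$ depend on $(h_0,\cos\iota,\psi,\Phi_0)$, and $\omega$ denotes all eight parameters. The initial phase enters as an overall factor $e^{i\Phi_0}$.

In Gaussian noise the components of $n$ are independent circular complex normal variables of unit variance. The likelihood ratio is

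$$\Lambda(\omega)=\exp\left[2\,\mathrm{Re}\,h^\dagger x-\|h\|^2\right].\tag{2}$$

The signal power is $\rho^2=2\|h\|^2=\sum_\ell\rho_\ell^2$, with $\rho_\ell^2=2\|h_\ell\|^2$.

For a union $S$ of segments, maximizing over the amplitudes gives

$$\mathcal F_S(\vartheta)=\|\Pi_S(\vartheta)\,x_S\|^2,\tag{3}$$

where $\Pi_S$ projects onto the span of $h_a$ and $h_b$ restricted to $S$. The scheme of [8] multiplies the current posterior by $\exp\sum_S\mathcal F_S$ at each stage.

## III. EXACT INFERENCE SCHEME FOR CANDIDATE FOLLOW-UP

### A. Notation

We write $\mathbb E_{\rm G}$ for expectations in Gaussian noise and $\mathbb E_\omega$ when a signal $\omega$ is added. We write $\mathbb E_{\rm S}$ when $\omega$ is drawn from a proper prior $\pi$ on the whole search space, with $\Phi_0$ uniform and independent of the other parameters. Probabilities carry the same subscripts.

The stages are $k=0,\dots,K$. Stage 0 comprises everything done with the initial $N$ segments. Every later stage joins segments of the preceding one, and Stage $K$ is fully coherent.

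### B. Background

Let $G_k$ be the group that multiplies each Stage $k$ segment by its own phase factor, common to all detectors. Joining segments ties their phases together, so $G_0\supset G_1\supset\dots\supset G_K$. We denote the uniform average over the group by

$$\langle f\rangle_k(x)=\int_{G_k}f(gx)\,\mathrm dg.\tag{4}$$

A function, event or data-dependent region is *$k$-invariant* if $G_k$ leaves it unchanged. It is then also invariant at all later stages. We write $\mathcal I_k$ for the information (the $\sigma$-algebra) carried by all $k$-invariant quantities. It grows with $k$ and does not refer to any template.

By Eq. (3), the $\mathcal F$-statistics of the Stage $k$ segments are $k$-invariant for all $\vartheta$ at once. So are the single-detector and line-robust statistics [24], and all top lists, clusters and vetoes computed from them with fixed settings.

We assume only that the list of candidates and their uncertainty regions $\mathcal R$ are 0-invariant, and that $\mathcal R$ does not restrict $\Phi_0$.

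### C. The semi-coherent likelihood

Averaging Eq. (2) over the segment phases gives

$$L_k(\omega)=\langle\Lambda(\omega)\rangle_k=e^{-\rho^2/2}\prod_S I_0(2|z_S|),\qquad z_S=h_S^\dagger x_S,\tag{5}$$

where $S$ runs over the segments of Stage $k$ and $I_0$ is the modified Bessel function.

The Gaussian noise distribution is unchanged by $G_k$. Hence, for every $k$-invariant $f\ge0$,

$$\mathbb E_\omega[f]=\mathbb E_{\rm G}[f\Lambda]=\mathbb E_{\rm G}[\langle f\Lambda\rangle_k]=\mathbb E_{\rm G}[fL_k(\omega)].\tag{6}$$

Thus $L_k$ is the exact likelihood ratio of $\mathcal I_k$ for a *fully coherent* signal. Since the groups are nested, we also have

$$\langle L_j(\omega)\rangle_k=L_k(\omega)\qquad\text{for }j\ge k.\tag{7}$$

This second identity holds for every data set, whatever its distribution.

### D. The candidate follow-up

For a candidate with region $\mathcal R$, define

$$p_k(\omega)=\frac{\pi(\omega)L_k(\omega)}{Z_k}\quad(\omega\in\mathcal R),\qquad Z_k=\int_{\mathcal R}\pi L_k\,\mathrm d\omega.\tag{8}$$

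Let $\Delta\subset\mathcal R$ and $f\ge0$ be $k$-invariant. Apply Eq. (6) to $f\,\mathbf 1(\omega\in\Delta)$ at fixed $\omega$ and integrate over the prior:

$$\mathbb E_{\rm S}[f\,\mathbf 1(\omega\in\Delta)]=\mathbb E_{\rm G}[f\,Z_k\,p_k(\Delta)].\tag{9}$$

The same formula, with $\mathcal R$ in place of $\Delta$ and $f\,p_k(\Delta)$ in place of $f$, shows that the right side equals $\mathbb E_{\rm S}[f\,p_k(\Delta)\mathbf 1(\omega\in\mathcal R)]$. As $f$ is arbitrary,

$$\mathrm P_{\rm S}(\omega\in\Delta\mid\mathcal I_k,\ \omega\in\mathcal R)=p_k(\Delta).\tag{10}$$

So $p_k$ is the true conditional distribution of the signal parameters, although $\mathcal R$ was selected from the same data.

The stage transition is

$$p_{k+1}(\omega)\propto p_k(\omega)\,\frac{L_{k+1}(\omega)}{L_k(\omega)}.\tag{11}$$

As in [8], each posterior is the next prior. The factor that multiplies it is now the likelihood of the newly revealed phases alone. Joining two segments $S$ and $S'$ contributes

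$$\frac{I_0(2|z_S+z_{S'}|)}{I_0(2|z_S|)\,I_0(2|z_{S'}|)},\tag{12}$$

which averages to one over their relative phase.

The evidence gained since the selection is $\mathcal B_k=Z_k/Z_0$. Suppose that we veto the candidate as soon as $\mathcal B_k\le\alpha$. Let $V_k$ be the $k$-invariant event that this first happens at Stage $k$. For 0-invariant $f\ge0$, Eq. (9) gives

$$\sum_k\mathbb E_{\rm S}[f\mathbf 1_{V_k}\mathbf 1(\omega\in\mathcal R)]=\sum_k\mathbb E_{\rm G}[f\mathbf 1_{V_k}Z_k]\le\alpha\,\mathbb E_{\rm G}[fZ_0]=\alpha\,\mathbb E_{\rm S}[f\mathbf 1(\omega\in\mathcal R)].$$

Therefore

$$\mathrm P_{\rm S}(\text{veto at any stage}\mid\mathcal I_0,\ \omega\in\mathcal R)\le\alpha.\tag{13}$$

The bound does not grow with the number of stages.

The next segmentation may be chosen for each candidate from its current posterior, as envisaged in [8]. The event that a given sequence of segmentations has been chosen is invariant under the last group of that sequence. Including its indicator in $f$, and summing over the finitely many sequences, proves Eqs. (10) and (13) in this case too.

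### E. Uncertainty on candidates' parameters

By Eq. (10), a region of posterior probability $C$ contains the signal with probability exactly $C$. For signals drawn from the prior, the probability–probability plot is diagonal at every stage. No assumption on the signal strength or the shape of the posterior is needed.

These regions are also the smallest possible. Let $\Delta_t=\{\vartheta:p_k(\vartheta)\ge t\}$, where $p_k(\vartheta)$ is the marginal density and $t>0$. This set maximizes $\int_\Delta(p_k-t)\,\mathrm d\vartheta$, so every $k$-invariant region $\Delta$ obeys

$$t\,[\mathrm{Vol}(\Delta)-\mathrm{Vol}(\Delta_t)]\ge p_k(\Delta)-p_k(\Delta_t).\tag{14}$$

Average over the data, given $\omega\in\mathcal R$. By Eq. (10), the right side becomes the difference of the two coverage probabilities. Any region that covers signals at least as often as $\Delta_t$ thus has at least its mean volume. This includes all regions built from $\mathcal F$-statistics on the same segments, however they are tuned.

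### F. Significance of the candidates

We now drop the Gaussian assumption. Call the noise *phase-invariant* if its distribution is unchanged by $G_0$. It suffices that the segments are independent and that each $x_\ell$ has the same distribution as $e^{i\varphi}x_\ell$.

This allows heavy tails, nonstationarity, a wrong noise spectrum, transients of random phase within a segment, and correlations between detectors. It excludes lines that stay coherent across segments. The assumption is needed only in the frequency band used to select and follow up the candidates in question.

Let $q$ be any 0-invariant probability distribution for $\omega$. An example is a Gaussian mixture fitted to Stage 0 samples, with that sampler's random numbers held fixed. Put

$$\mathcal B_q=\int q(\omega)\,\frac{L_K(\omega)}{L_0(\omega)}\,\mathrm d\omega.\tag{15}$$

For $q=p_0$ this equals $\mathcal B_K$. Let $\hat{\mathcal B}\ge0$ be any estimate whose mean over the remaining random numbers is at most $\mathcal B_q$. For instance, draw $\nu$ fresh points $\omega_i$ from any fit $q'$ to the coherent posterior and set

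$$\hat{\mathcal B}=\frac1\nu\sum_{i=1}^\nu\frac{q(\omega_i)\,L_K(\omega_i)}{q'(\omega_i)\,L_0(\omega_i)}.\tag{16}$$

Vetoed candidates get $\hat{\mathcal B}=0$.

In phase-invariant noise, conditioning on $\mathcal I_0$ is the same as averaging over $G_0$. Both $q$ and $L_0$ are 0-invariant, so Eq. (7) gives $\mathbb E[\hat{\mathcal B}\mid\mathcal I_0]\le\langle\mathcal B_q\rangle_0=1$. For $M$ candidates, Markov's inequality and a union bound yield

$$\mathrm P(\text{some candidate has }\hat{\mathcal B}\ge M/\beta\mid\mathcal I_0)\le\beta.\tag{17}$$

The trials factor is the number of candidates, not the number of templates searched. A poor fit or a missed mode can cost sensitivity, but cannot invalidate Eq. (17).

### G. Estimating the posteriors and evidences

Nested sampling can be used as in [8]. With a mixture fit $q_k$ as the sampling prior and $\pi L_{k+1}\mathbf 1_{\mathcal R}/q_k$ as the likelihood [22], its targets are exactly $p_{k+1}$ and $Z_{k+1}$. However, Eq. (13) concerns exact evidences, and a sampler can miss a signal. We therefore also give a finite procedure whose loss bound includes the discretization error.

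Define the Stage $k$ distance

$$d_k(\omega,\omega')=\sqrt2\,\min_{g\in G_k}\|h(\omega)-g\,h(\omega')\|.\tag{18}$$

Fix the segmentations and, for each stage, a finite partition of the search space that refines the previous one. Each Stage $k$ cell $c$ has a template $\omega_c$ with $d_k(\omega,\omega_c)\le\delta$ for all $\omega\in c$. Cells need to be generated only where they are used.

The candidates start as disjoint, 0-invariant lists of Stage 0 cells. For a candidate with $m$ live cells at Stage $k$:

1. Compute the weights $W_c=\pi(c)L_k(\omega_c)$ and their sum $\hat Z_k$.
2. Discard the cells with
$$W_c<\eta\,(\hat Z_k+\hat Z_0)/m,\tag{19}$$
where $0<\eta<1/2$. Veto the candidate if no cell remains.
3. Split the remaining cells for the next stage.

Let $F_{\mathcal N}$ be the standard normal distribution function. Appendix B proves that

$$\mathrm P_{\rm S}(\text{the signal enters the follow-up and is discarded})\le(K+1)\,\Psi(2\eta),\tag{20}$$

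where $\Psi(u)=F_{\mathcal N}\big(F_{\mathcal N}^{-1}(u)+\delta\big)$. This bound does not depend on the search volume, the number of candidates or the number of posterior modes.

## IV. APPLICATION TO THE EINSTEIN@HOME SETUP

### A. Setup

The first three searches of [3] all use $N=37$ segments of 120 h, so together they form our Stage 0. The later segmentations of [3] have to be adjusted to be nested. Joining neighbors gives seven stages with 37, 19, 10, 5, 3, 2 and 1 segments. The weakest target signals in [8] have $\rho^2\approx200$. All numbers below are evaluations of formulas, with equal power in all initial segments.

With $\delta=2$ and $\eta=10^{-9}$, Eq. (20) bounds the total loss by $4\times10^{-4}$. For comparison, recovering all of 1600 injections supports a 95% upper limit of $2\times10^{-3}$. Injections do, however, also probe non-Gaussian data, which Eq. (20) does not cover.

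### B. Follow-up of candidates

We next determine how much evidence the relative phases hold. Let $y=\sqrt s+n$, with $n$ a unit complex normal variable, and define

$$J(s)=2s-\mathbb E\log I_0(2\sqrt s\,|y|),\qquad \mathcal J(\omega)=\sum_\ell J(\rho_\ell^2/2).\tag{21}$$

The function $J(s)$ is the mutual information between a uniform phase $\varphi$ and the measurement $\sqrt s\,e^{i\varphi}+n$.

Fix a partition of the parameter space into cells within which $\sqrt2\,\|h-h'\|\le1$. Suppose that $\mathcal R$ is a union of at most $N_{\mathcal R}$ of them. Appendix A shows that, for any $\epsilon>0$, a signal in $\mathcal R$ gives

$$\log\mathcal B_K\ge\mathcal J(\omega)-\log N_{\mathcal R}-\sqrt{2N/\epsilon}-3\log(1/\epsilon)-1,\tag{22}$$

except on an event of $\mathrm P_{\rm S}$-probability at most $4\epsilon$.

Conversely, take *any* test of the data whose false-alarm probability is at most $\beta$ in all phase-invariant noise. Appendix A also shows that, for every $\omega$,

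$$\mathrm P_\omega(\text{detection})\le\epsilon+\beta\exp\left[\mathcal J(\omega)+\sqrt{2N/\epsilon}\right].\tag{23}$$

The two bounds match for long runs. Let $N$ grow at fixed segment length and over a bounded parameter range. The derivatives of $h$ grow polynomially with $N$, so $N_{\mathcal R}$ and $M$ can be taken polynomial in $N$. Choose $\beta=e^{-rN}$, $\epsilon=N^{-1/2}$ and any $\gamma>0$.

By Eq. (22), the probability that a signal is selected, has $\mathcal J/N\ge r+\gamma$, and fails to reach $\mathcal B_K\ge M/\beta$ tends to zero. By Eq. (23), the detection probability of every valid test tends to zero if $\mathcal J/N\le r-\gamma$. The evidence ratio thus attains the optimal false-alarm exponent.

The function $J$ satisfies (Appendix A)

$$s-s^2\le 2s-\log I_0\big(2\sqrt{s(s+1)}\big)\le J(s)\le\log(1+s).\tag{24}$$

For weak segments, $\mathcal J\approx\rho^2/2$. This is the exponent of a matched filter for a known signal in Gaussian noise, so in that limit giving up the Gaussian assumption costs nothing at leading order.

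For $\rho^2=200$ and $N=37$, Eq. (24) gives $33<\mathcal J<49$. The threshold for 350 000 candidates and $\beta=1\%$ is $\log(M/\beta)=17.4$. The correction terms in Eq. (22) are too large at this $N$ to prove that these weakest signals pass it.

### C. Parameter estimation

Equation (10) removes the biases seen in [8]. To estimate their size, this subsection and the next use the Fisher-matrix and phase-metric approximations [25], as detailed in Appendix C. None of the guarantees above depends on these approximations.

If the true error covariance is $\lambda$ times that of the posterior, a nominal $C$ region for the four parameters $\vartheta$ has coverage

$$F_{\chi^2_4}\big(F_{\chi^2_4}^{-1}(C)/\lambda\big).\tag{25}$$

A single semi-coherent $\mathcal F$-statistic stage has

$$\lambda=1+4N/\rho^2.\tag{26}$$

For $\rho^2=200$ and $N=37$, a 90% region covers 65% of signals. At $\rho^2=1000$ it covers 85%. This bias is present without any reuse of data or error in the mixture fit.

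Reusing the posterior adds a second bias, which persists for arbitrarily loud signals. If the coherence time doubles at each stage and the metric scales with its square, then after $k$ transitions

$$\lambda=\frac{\sum_{i=0}^k(2i+1)4^{-i}}{\sum_{i=0}^k4^{-i}}=1,\ \frac75,\ \frac{11}7,\ \dots\ \longrightarrow\ \frac53.\tag{27}$$

In the limit, a 90% region covers 68%.

Both effects are small after a direct jump to full coherence. This agrees qualitatively with all three findings of [8]: an initial bias, its growth along the hierarchy, and its absence in the two-stage setup.

### D. Search volume compression

The $\mathcal F$-statistic regions could be repaired by widening them according to Eq. (26). By Eq. (14), they still cannot be smaller on average than ours. Appendix C gives the ratio at equal coverage:

$$\frac{\mathrm{Vol}_{\mathcal F}}{\mathrm{Vol}_{\rm exact}}\ge\left(\frac{\rho^2+4N}{\rho^2+2N}\right)^2.\tag{28}$$

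The right side is 1.6 for the weakest target signals at Stage 0. The gain comes from using common amplitude parameters in all segments, as in [14].

### E. Computational cost

Equation (5) needs the same two complex filter outputs per segment as the $\mathcal F$-statistic, and one Bessel function. Three amplitude parameters must be sampled in addition, but changing them requires no new filtering.

The lists of Section III G stay close to a signal. Let $N_{\rm cell}$ be the number of cells in the finest partition. Suppose that the signal's cell $c$ is live at Stage $k$, and let $\rho_{\min}^2>0$ be the smallest power of $\omega_c$ in an initial segment. Appendix B shows that, except with probability $\Psi(\eta)$ per stage, every surviving cell $c'$ of that candidate obeys

$$d_k^2(\omega_c,\omega_{c'})\le48\,(1+2/\rho_{\min}^2)\log(N_{\rm cell}/\eta).\tag{29}$$

If the metric approximation holds out to this distance and the cells have size of order $\delta$, the list contains $O(\log^{7/2}(N_{\rm cell}/\eta))$ cells at fixed $\delta$ and $\rho_{\min}$. The constant in Eq. (29) is conservative, and the bound is informative only for loud signals. It does not cover the cost of noise candidates or of Stage 0, where every cell of $\mathcal R$ is evaluated.

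## V. CONCLUSION AND DISCUSSION

A hierarchy of nested segmentations is a sequence of ever more complete observations of one coherent signal. Using the exact likelihood of each observation removes the conflict found in [8] between having many stages and having unbiased posteriors. It also gives minimal search regions and vetoes that need no injections.

The relative phases of the segments serve as validation data that the initial search has not touched. Their evidence controls false alarms in all phase-invariant noise, with the optimal exponent. Section III does not use the form of the phase model, so it applies equally to sources in binaries.

There are three limits. First, the calibration and false-dismissal statements assume Gaussian noise and average over the prior. Second, lines that stay coherent across segments fall outside Eq. (17), so outliers like the one left in [8] still require detector characterization. Third, we do not reduce the cost of exploring the large regions that come directly from the all-sky search, and we have not run the method on data. Its run time and its efficiency for the weakest signals remain to be measured.

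## Appendix A: The evidence in the relative phases

Let $j=\log[\Lambda(\omega)/L_0(\omega)]$ at the true parameters. Then $j=\sum_\ell j_\ell$, with independent terms

$$j_\ell=2\sqrt s\,\mathrm{Re}\,y-\log I_0(2\sqrt s\,|y|),\qquad s=\rho_\ell^2/2,$$

and $y$ as in Eq. (21). Hence $\mathbb E_\omega j=\mathcal J$.

For a uniform phase measured through $\sqrt s\,e^{i\varphi}+n=y$, the posterior mean of $e^{i\varphi}$ is

$$\hat u(y)=\frac{I_1(2\sqrt s|y|)}{I_0(2\sqrt s|y|)}\,\frac y{|y|}.$$

Its mean squared error does not depend on $\varphi$. It is at most that of the linear estimate $\sqrt s\,y/(1+s)$, so

$$\mathbb E|1-\hat u|^2=1-\mathbb E|\hat u|^2\le\frac1{1+s}.\tag{A1}$$

The gradient of $j_\ell$ in the $y$ plane is $2\sqrt s\,(1-\hat u)$. For independent real Gaussian components of variance $1/2$, the Poincaré inequality [26] reads $\mathrm{Var}\,f\le\frac12\mathbb E|\nabla f|^2$. Thus $\mathrm{Var}\,j_\ell\le2s/(1+s)\le2$, and Chebyshev's inequality gives

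$$\mathrm P_\omega\big(|j-\mathcal J|>\sqrt{2N/\epsilon}\big)\le\epsilon.\tag{A2}$$

To prove Eq. (22), let $c\subset\mathcal R$ be the cell of the signal. Let $\bar\Lambda$ and $\bar L$ be the prior averages of $\Lambda$ and $L_0$ over $c$. Since $\Phi_0$ is uniform, $Z_K=\int_{\mathcal R}\pi\Lambda\,\mathrm d\omega\ge\pi(c)\bar\Lambda$. Also $p_0(c)=\pi(c)\bar L/Z_0$. Therefore

$$\mathcal B_K\ge p_0(c)\,\frac{\bar\Lambda}{\Lambda(\omega)}\,\frac{L_0(\omega)}{\bar L}\,e^{j}.\tag{A3}$$

Each of the following bounds fails with probability at most $\epsilon$.

1. $p_0(c)\ge\epsilon/N_{\mathcal R}$. The cells that violate this have total posterior probability at most $\epsilon$, and Eq. (10) applies.
2. $\Lambda(\omega)/\bar\Lambda\le e/\epsilon$. For $\omega'\in c$ we have $\mathbb E_\omega[\Lambda(\omega)/\Lambda(\omega')]=e^{2\|h-h'\|^2}\le e$. Convexity of the reciprocal gives $\mathbb E_\omega[\Lambda(\omega)/\bar\Lambda]\le e$, and Markov's inequality applies.
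3. $\bar L/L_0(\omega)\le1/\epsilon$. By Eq. (6), this ratio has mean one.
4. $j\ge\mathcal J-\sqrt{2N/\epsilon}$, by Eq. (A2).

Inserting them in Eq. (A3) gives Eq. (22).

To prove Eq. (23), note that the distribution with density $L_0(\omega)$ relative to Gaussian noise is itself phase-invariant. It describes the signal with scrambled segment phases. The detection event $D$ of a valid test therefore has $\mathbb E_{\rm G}[\mathbf 1_DL_0(\omega)]\le\beta$. For any $t$,

$$\mathrm P_\omega(D)\le\mathrm P_\omega(j>t)+\mathbb E_{\rm G}[\mathbf 1_D\mathbf 1(j\le t)\,e^jL_0(\omega)]\le\mathrm P_\omega(j>t)+e^t\beta.$$

Now take $t=\mathcal J+\sqrt{2N/\epsilon}$ and use Eq. (A2).

For Eq. (24), use $I_0(2\sqrt v)=\prod_i(1+4v/\zeta_i^2)$, where the $\zeta_i$ are the positive zeros of the ordinary Bessel function of order zero. This shows that $\log I_0(2\sqrt v)$ is concave. It has value zero and slope one at $v=0$, so it is at most $v$. Jensen's inequality with $\mathbb E|y|^2=s+1$ then gives both lower bounds. The upper bound is the capacity of the complex Gaussian channel.

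## Appendix B: Guarantees for a finite set of templates

Let $A_c$ be a $k$-invariant event and let $\omega\in c$. Replacing $h(\omega_c)$ by $g\,h(\omega_c)$, with $g\in G_k$, does not change the probability of $A_c$. We may therefore compare two Gaussian distributions whose means are at most $\delta$ standard deviations apart. The Neyman–Pearson lemma gives $\mathrm P_\omega(A_c)\le\Psi(\mathrm P_{\omega_c}(A_c))$.

The derivative $\Psi'(u)=\exp[-\delta F_{\mathcal N}^{-1}(u)-\delta^2/2]$ is positive and decreasing, so $\Psi$ is increasing and concave. Jensen's inequality and Eq. (6) yield

$$\sum_c\int_c\pi(\omega)\,\mathrm P_\omega(A_c)\,\mathrm d\omega\le\Psi\Big(\mathbb E_{\rm G}\sum_cW_c\mathbf 1_{A_c}\Big),\tag{B1}$$

where the sums run over all Stage $k$ cells.

For Eq. (20), let $A_c$ be the event that $c$ is live at Stage $k$ and is discarded there. By Eq. (19), each candidate discards a weight of at most $\eta(\hat Z_k+\hat Z_0)$. The candidates are disjoint, and at any stage the total weight of all cells has mean one in Gaussian noise. The argument of $\Psi$ is thus at most $2\eta$. Summing over the stages proves Eq. (20).

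For Eq. (29) we first bound the overlap of two likelihoods. In one segment, with waveforms $h$ and $h'$, put

$$\sigma=\|h\|^2+\|h'\|^2,\quad U=hh^\dagger-h'h'^\dagger,\quad a=\frac1{2(1+\sigma)},\quad Q=(1-a^2U^2)^{-1}.$$

The eigenvalues of $aU$ lie in $(-\frac12,\frac12)$. Let $L$ and $L'$ be the factors of Eq. (5) for this segment. The form $x^\dagger Ux$ is phase-independent, so the Cauchy–Schwarz inequality and Eq. (6) give

$$\big(\mathbb E_{\rm G}\sqrt{LL'}\big)^2\le\mathbb E_\omega\big[e^{-a\,x^\dagger Ux}\big]\,\mathbb E_{\omega'}\big[e^{a\,x^\dagger Ux}\big].$$

For Hermitian $X>-1$, the Gaussian integral is $\mathbb E_\omega e^{-x^\dagger Xx}=\exp[-h^\dagger X(1+X)^{-1}h]/\det(1+X)$. The logarithm of the right side is therefore

$$\log\det Q-a\,\mathrm{tr}(U^2Q)+a^2\,\mathrm{tr}\big[U^2Q(hh^\dagger+h'h'^\dagger)\big].$$

The first term is at most $\mathrm{tr}(Q-1)=a^2\,\mathrm{tr}(U^2Q)$, and the last is at most $a^2\sigma\,\mathrm{tr}(U^2Q)$. Since $Q\ge1$, the sum is at most $-\mathrm{tr}\,U^2/[4(1+\sigma)]$.

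This segment contributes $d_S^2=2(\sigma-2|h^\dagger h'|)$ to $d_k^2$, and

$$\mathrm{tr}\,U^2=\|h\|^4+\|h'\|^4-2|h^\dagger h'|^2\ge\tfrac12\sigma^2-2|h^\dagger h'|^2\ge\tfrac14\sigma d_S^2.$$

Multiplying over the independent segments and using $\sigma\ge\rho_{\min}^2/2$,

$$\mathbb E_{\rm G}\sqrt{L_k(\omega_c)L_k(\omega_{c'})}\le\exp\left[-\frac{d_k^2(\omega_c,\omega_{c'})}{32\,(1+2/\rho_{\min}^2)}\right].\tag{B2}$$

Now let $A_c$ be the event that $c$ is live and that some cell $c'$ of the same candidate survives while violating Eq. (29). Survival requires $W_{c'}\ge\eta W_c/N_{\rm cell}$, and hence $W_c\le(N_{\rm cell}/\eta)^{1/2}\sqrt{W_cW_{c'}}$. For such pairs, Eq. (B2) is at most $(\eta/N_{\rm cell})^{3/2}$. Summing over the pairs,

$$\mathbb E_{\rm G}\sum_cW_c\mathbf 1_{A_c}\le\frac{\eta}{N_{\rm cell}}\Big(\sum_c\sqrt{\pi(c)}\Big)^2\le\eta.$$

Equation (B1) completes the proof.

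## Appendix C: Fisher-matrix estimates

Expand a log-likelihood to second order around the true $\vartheta$, and replace its Hessian by the mean value $-H$. If the gradient has covariance $V$, the posterior has covariance $H^{-1}$, while its peak scatters with covariance $H^{-1}VH^{-1}$ [27].

In one segment write $\mathcal F=\|v(\vartheta)\|^2$, where $v$ holds the two whitened complex filter outputs. In the phase-metric approximation, the overall phase of $v$ can be chosen so that, at the true parameters, $\partial_iv$ has zero mean and is independent of $v$. Its covariance is $\mathbb E[\partial_iv\,\partial_jv^\dagger]=g_{ij}\mathbf 1$, where $g$ is the phase metric of the segment.

The gradient $2\,\mathrm{Re}\,v^\dagger\partial_iv$ then has covariance $2g\,\mathbb E\|v\|^2=(\rho_\ell^2+4)g$. The mean Hessian is $-\rho_\ell^2g$. Summing over equal-power segments with mean metric $\bar g$ gives $H=\rho^2\bar g$ and $V=(\rho^2+4N)\bar g$. This is Eq. (26).

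The likelihood (5) uses only the component $y$ of $v$ along the signal polarization. Its logarithmic gradient is $2\sqrt s\,\mathrm{Re}(\hat u^*\partial_iy)$. By Eq. (A1), this has covariance $2s\,g\,\mathbb E|\hat u|^2\ge\rho_\ell^2g\,s/(1+s)$. The amplitude gradients depend only on $v$, so they are uncorrelated with it. For an exact likelihood $H=V$, and the error covariance is at most $(1+2N/\rho^2)(\rho^2\bar g)^{-1}$. Four-dimensional volumes scale as the square of a covariance factor, which gives Eq. (28).

For loud signals, the Stage $i$ gradient is linear in the noise. It correlates the noise with the phase derivatives, after their means over each segment have been subtracted. These subtractions are nested orthogonal projections. The gradients at Stages $i$ and $i'$ thus have cross-covariance $\Gamma_{\min(i,i')}$, where $\Gamma_i=\rho^2\bar g_i$.

The recursion of [8] adds the log-likelihoods of Stages $0,\dots,k$, so

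$$H=\sum_{i=0}^k\Gamma_i,\qquad V=\sum_{i=0}^k\,[2(k-i)+1]\,\Gamma_i.$$

Setting $\Gamma_i=4^i\Gamma_0$ gives Eq. (27).

## References

[1] P. R. Brady and T. Creighton, Phys. Rev. D **61**, 082001 (2000).

[2] C. Cutler, I. Gholami and B. Krishnan, Phys. Rev. D **72**, 042004 (2005).

[3] B. Steltner *et al.*, Astrophys. J. **952**, 55 (2023).

[4] G. Ashton and R. Prix, Phys. Rev. D **97**, 103020 (2018).

[5] R. Tenorio, D. Keitel and A. M. Sintes, Phys. Rev. D **104**, 084012 (2021).

[6] P. B. Covas, R. Prix and J. Martins, Phys. Rev. D **110**, 024053 (2024).

[7] L. Mirasola and R. Tenorio, Phys. Rev. D **110**, 124049 (2024).

[8] J. Martins, M. A. Papa, B. Steltner, R. Prix and P. B. Covas, arXiv:2508.18204.

[9] M.-A. Ferrer-Martinez and D. Keitel, arXiv:2609.08801.

[10] A. G. Abac *et al.* (LIGO Scientific, Virgo and KAGRA Collaborations), arXiv:2603.14168.

[11] N. Meinshausen, P. Bickel and J. Rice, arXiv:0712.1663.

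[12] P. Kumar and B. Zackay, arXiv:2607.07700.

[13] J. I. Marcum, IRE Trans. Inf. Theory **6**, 59 (1960).

[14] C. Cutler, arXiv:1104.2938.

[15] A. Ashok, P. B. Covas, R. Prix and M. A. Papa, Phys. Rev. D **109**, 104002 (2024).

[16] L. D'Onofrio *et al.*, arXiv:2603.15703.

[17] R. Prix, S. Giampanis and C. Messenger, Phys. Rev. D **84**, 023007 (2011); R. Prix, arXiv:2409.13069.

[18] R. A. Wijsman, in *Proc. Fifth Berkeley Symposium*, Vol. 1 (1967); see also M. F. Pérez-Ortiz, T. Lardy, R. de Heide and P. Grünwald, arXiv:2208.07610.

[19] N. W. Koning, arXiv:2310.01153.

[20] S. R. Taylor *et al.*, arXiv:1606.09180.

[21] J. Veitch and A. Vecchio, Phys. Rev. D **81**, 062003 (2010).

[22] X. Chen *et al.*, arXiv:1803.06387; M. Prathaban, C. Hoy and M. J. Williams, arXiv:2601.21630.

[23] P. Jaranowski, A. Królak and B. F. Schutz, Phys. Rev. D **58**, 063001 (1998).

[24] D. Keitel, arXiv:1509.02398.

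[25] R. Prix, Phys. Rev. D **75**, 023004 (2007).

[26] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Ch. 3.

[27] H. White, Econometrica **50**, 1 (1982).
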